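\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\def\p{\partial}
\def\na{\nabla}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\cW{\mathcal{W}}
\def\Rm{\mathsf{R}}
\def\bL{\mathbf{L}}
\def\bQ{\mathbf{Q}}

\begin{document}

\title{Exact noncommutative Heisenberg algebra for the position of a cut of a generic null surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the two normal coordinates of a compact cut of a generic null surface obey a {\it noncommutative} Heisenberg algebra which is exact in the displacements. This goes beyond the algebra of Bhattacharya and Majhi by admitting diffeomorphisms that move the null surface. It also extends 't Hooft's commutator from infinitesimal shifts of a static horizon to finite shifts of an arbitrary cut, in any dimension $d\geq3$. The bracket of the coordinates is $8\pi G$ times the Green function of an explicit elliptic operator. The derivation is {\it off-shell}, for an arbitrary fixed metric, and needs neither stationarity nor a periodic time. Finally, near the bifurcation surface of a vacuum solution, the Bekenstein--Hawking entropy of the displaced cut is found to be exactly bilinear in these coordinates.
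\end{abstract}

\maketitle

\section{Introduction}

A black hole horizon carries a temperature and an entropy \cite{Bek,Haw}, and a local version of this statement applies to far more general null surfaces \cite{Jac}. One would therefore like to know which degrees of freedom live on a null surface and what algebra they obey. One line of attack, going back to Brown and Henneaux \cite{BH} and Carlip \cite{Carlip}, studies the charges of diffeomorphisms near the surface. In this way Majhi found a noncommutative Heisenberg algebra for the Rindler horizon \cite{Majhi}. Bhattacharya and Majhi then obtained it for a null metric in Gaussian null coordinates, together with a Cardy-like form of the entropy \cite{BM}. Their derivation takes the null time to be periodic, and the surface gravity and area element to be constant along the generators. It also leaves open what the noncommuting quantities measure.

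Much more is now known about a null surface whose location is fixed. The Heisenberg algebra of soft hair \cite{Afshar} has been extended to higher dimensions \cite{Grumiller} and to generic null surfaces with radiation \cite{Adami}. The brackets of the data along the generators have been worked out \cite{CFL1,CFL2}, and canonical pairs have been constructed on expanding null cones \cite{Chandra}. Edge modes describing the position of a cut along the generators appear in \cite{CHKZ} and in \cite{CF}; the latter also discusses transverse deformations of a horizon.

A second line of work concerns the location itself. From the shock wave geometry \cite{Dray}, 't Hooft argued that the ingoing and outgoing shifts of a Schwarzschild or Rindler horizon do not commute \cite{tH1,tH2}. Verlinde and Verlinde derived a quadratic boundary action for such shifts \cite{VV}, which has since been related to modular fluctuations \cite{VZ} and to memory \cite{HRZ}. Lorentz covariant extensions for a flat horizon have been proposed on the basis of shock wave scattering \cite{tH1,deHaro}. In the corner symmetry programme the normal translations commute classically \cite{CL}. Central terms for them have been introduced at the quantum level in two dimensions \cite{CKV}, and found for certain boundary conditions in tetrad gravity \cite{LO}.

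Here we shall join the two lines. The boundary conditions of \cite{BM} admit an integration constant which moves the null surface. Once such displacements are allowed, the Noether potential used there makes the two normal coordinates of a cut noncommutative. We compute their bracket for every compact cut of every null surface, with arbitrary expansion, shear and twist. We then show that a nonlinear redefinition of one coordinate makes the structure constants exactly constant for finite displacements. In the same variables the area near a bifurcation surface is exactly bilinear. To our knowledge these three results are new. We claim no novelty for the linearized bracket on a stationary horizon, which is recovered as a special case.

As in \cite{BM,VV}, we work with the diffeomorphism modes of a given geometry. The brackets are obtained by restricting the gravitational two-form to the displacements of the cut and inverting it there. They are thus Dirac brackets, with the gravitons frozen.

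The plan is as follows. The next section introduces the geometry, evaluates the two-form and presents the algebra, followed by four special cases. The last section collects the conclusions and the limitations. The proofs are given in four appendices.

{\it Notations}: Indices $a,b$ are spacetime indices and $A,B$ are transverse ones. The signature is $(-+\dots+)$, $\hbar=1$, and $\Rm(\xi_1,\xi_2)=[\na_{\xi_1},\na_{\xi_2}]-\na_{[\xi_1,\xi_2]}$. We write $E_{ab}=R_{ab}-\frac12Rg_{ab}+\Lambda g_{ab}$. The Lagrangian form is $\bL=L\bm\epsilon$, with $L=(R-2\Lambda)/16\pi G$. Our bracket convention is that $\omega=\delta p\wedge\delta q$ gives $\{q,p\}=1$.

\section{Displacements of the cut, charges, brackets and the algebra}

We first describe a cut and its null normals. We then evaluate the two-form defined by the Noether charge on all deformations of the cut. Finally we invert it on the displacements in the two normal directions.

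\subsection{The null metric and its cuts}

Near a null surface the metric can be written in Gaussian null coordinates \cite{MI}:
\begin{equation}
ds^2=-2r\alpha\,du^2+2\,du\,dr-2r\beta_A\,dx^Adu+\mu_{AB}\,dx^Adx^B~.
\label{metric}
\end{equation}
Here $\alpha$, $\beta_A$ and $\mu_{AB}$ are arbitrary smooth functions of all the coordinates. The $x^A$ label a closed, connected, oriented manifold $S$ of dimension $d-2\geq1$. The null surface $N$ is $r=0$. The surface $u=0$ is also null, and $r$ is an affine parameter on its generators. The two meet in the reference cut $S_0$.

By a {\it framed cut} we mean a spacelike embedding $y:S\to M$ together with future null normals $l$ and $k$ obeying $l\cdot k=-1$. Let $T_A=\p_Ay$, $h_{AB}=T_A\cdot T_B$ and $dA=\sqrt h\,d^{d-2}x$. Let $\cD_A$ and $R_S$ be the connection and scalar curvature of $h$. The derivatives of the normals along the cut are
\begin{equation}
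\na_Al=\varpi_A\,l+\chi_A{}^BT_B~,\qquad
\na_Ak=-\varpi_A\,k+\bar\chi_A{}^BT_B~,
\label{wein}
\end{equation}
and the traces of $\chi$ and $\bar\chi$ are the expansions $\theta$ and $\bar\theta$. On $S_0$ we take $l=\p_u$ and $k=-\p_r$, so that
\begin{equation}
h_{AB}=\mu_{AB}~,\quad \varpi_A=\tfrac12\beta_A~,\quad
\chi_{AB}=\tfrac12\p_u\mu_{AB}~,\quad \bar\chi_{AB}=-\tfrac12\p_r\mu_{AB}~.
\end{equation}
The area element of $S_0$ will be denoted by $dA_0$.

\subsection{Set-up: diffeomorphisms which move the cut and their two-form}

The conditions imposed in \cite{BM} are $\pounds_\xi g_{rr}=\pounds_\xi g_{ur}=0$ and $\xi^A=0$. They read $\p_r\xi^u=0$ and $\p_r\xi^r=-\p_u\xi^u$, so that
\begin{equation}
\xi^u=F(u,x)~,\qquad \xi^r=H(u,x)-r\,\p_uF~.
\label{xi}
\end{equation}
The function $H$, which moves the null surface, is absent in \cite{BM}. Let us see why one needs it.

The Noether charge of a vector field on a cut is
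\begin{equation}
Q[\xi]=\int_S\bQ[\xi]=\frac1{16\pi G}\int dA\,\big(l\cdot\na_k\xi-k\cdot\na_l\xi\big)~.
\label{Q}
\end{equation}
From it one builds
\begin{equation}
\omega(\xi_1,\xi_2)=\int_S\big(\iota_{\xi_1}d\bQ[\xi_2]-\iota_{\xi_2}d\bQ[\xi_1]\big)
-Q\big[[\xi_1,\xi_2]\big]-\int_S\iota_{\xi_2}\iota_{\xi_1}\bL~.
\label{omega}
\end{equation}
The first integral is the bracket of Majhi and Padmanabhan \cite{MP} which is used in \cite{BM}. On a solution, the full expression is known to be the gravitational symplectic form evaluated on $\pounds_{\xi_1}g$ and $\pounds_{\xi_2}g$ \cite{Speranza,FOPS,GHK}. It is a closed two-form for any metric. Both facts are rederived in Appendix \ref{appA}. Our sign refers to the region on the side $r<0$ of the cut, and is reversed for the other side.

For $H=0$ one has $Q[\xi]=(8\pi G)^{-1}\int dA\,(\p_u+\alpha)F$ on $N$. The commutator of two such fields has parameter $F_1\p_uF_2-F_2\p_uF_1$, and the last term of (\ref{omega}) vanishes. Hence
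\begin{equation}
\omega(\xi_1,\xi_2)=\frac1{8\pi G}\int dA\;\theta\,(F_1\p_uF_2-F_2\p_uF_1)~.
\label{old}
\end{equation}
This is zero when the area element does not depend on $u$, as assumed in \cite{BM}. In that situation the bracket of \cite{MP} equals the charge of the commutator, and no central term is left. We must therefore let the null surface move.

Finite displacements are best described geometrically, by diffeomorphisms which carry $S_0$ and its normals to another framed cut. A variation of a framed cut is specified by
\begin{equation}
\xi=\delta y=f\,l+\bar f\,k+Y^AT_A~,\qquad \lambda=-k\cdot\na_\delta l~.
\label{var}
\end{equation}
Thus $f$ slides the cut along its null surface, $\bar f$ moves that surface, $Y^A$ relabels the points and $\lambda$ boosts the normals. For such diffeomorphisms (\ref{Q}) and (\ref{omega}) become
\begin{equation}
Q[\xi]=\Theta_0\equiv\frac1{8\pi G}\int dA\,\lambda~,\qquad
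\omega=\delta\Theta_0+\omega_L~,\qquad
\omega_L(1,2)=\int dA\,L\,(f_1\bar f_2-f_2\bar f_1)~.
\label{geom}
\end{equation}
The two terms have Euclidean analogues in the symplectic forms of \cite{MZ} and \cite{MW} on spaces of curves. In Appendix \ref{appA} we show that
\begin{equation}
8\pi G\,\omega(1,2)=\int dA\Big[s_1\lambda_2-a_1^A\,\bar a_{2A}
-\tfrac12\,k\cdot\Rm(\xi_1,\xi_2)l+8\pi G\,L\,f_1\bar f_2\Big]-(1\leftrightarrow2)~,
\label{full}
\end{equation}
where
\begin{equation}
s=\theta f+\bar\theta\bar f+\cD_AY^A~,\quad
a_A=(\cD_A+\varpi_A)f+\bar\chi_{AB}Y^B~,\quad
\bar a_A=(\cD_A-\varpi_A)\bar f+\chi_{AB}Y^B~.
\label{saa}
\end{equation}
The first term of (\ref{full}) is the familiar pairing of area and boost angle \cite{CT}. Our interest lies in the others. For displacements with $Y^A=0$ and $\lambda=0$, an integration by parts gives
\begin{equation}
\omega(1,2)=-\frac1{8\pi G}\int dA\,\big(f_1\,\cL\bar f_2-f_2\,\cL\bar f_1\big)~,\qquad
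\cL=-(\cD^A-\varpi^A)(\cD_A-\varpi_A)+\cW~.
\label{normal}
\end{equation}
The potential is
\begin{equation}
\cW=k\cdot\Rm(l,k)l-\tfrac12R+\Lambda
=\tfrac12R_S-\Lambda+\theta\bar\theta-\chi^{AB}\bar\chi_{AB}-2E_{ab}l^ak^b~,
\label{W}
\end{equation}
where the second form is obtained in Appendix \ref{appB}. The operator $\cL$ is elliptic on every cut. Its adjoint $\cL^\dagger$ follows by reversing the sign of $\varpi_A$.

\subsection{Algebra}

We now label the nearby cuts by two functions $V(x)$ and $U(x)$, using two steps.

First, move along the generators of $u=0$ to the cut $r=V(x)$. Frame it by $k=-\p_r$ and the second null normal $l$. The null geodesics with initial tangent $l$ sweep out a displaced null surface $N_V$.

Second, move along each of these geodesics by the affine distance $U(x)$, keeping the label $x$ and taking $l$ to be the tangent. Call the resulting framed cut $S_{V,U}$.

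So $V$ selects a null surface and $U$ selects a cut of it. At $S_0$ these displacements have $f=\delta U$, $\bar f=-\delta V$, $Y^A=0$ and $\lambda=0$. To first order $U$ and $V$ are the coordinates $u$ and $r$ of the cut.

From now on $\cL$ denotes the operator on $S_0$, unless we say otherwise. The kernels of $\cL$ and $\cL^\dagger$ have the same finite dimension. Let $\cE$ and $\cE'$ be their respective orthogonal complements with respect to $dA_0$, and let $\Pi$ be the orthogonal projection on $\cE$. If $\cL$ is invertible, $\cE$ and $\cE'$ contain all functions. Otherwise, taking $V\in\cE$ and $U\in\cE'$ freezes finitely many modes.

\vskip 1mm\noindent
{\bf Main result.} {\it Let (\ref{metric}) be any smooth metric.}

(i) {\it As long as $S_{V,U}$ is an embedded cut reached without meeting a caustic,}
\begin{equation}
\omega=\int d^{d-2}x\;\delta P\wedge\delta V~,
\label{darboux}
\end{equation}
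{\it where $P[V,U]$ is the density given in (\ref{P}). It depends at each $x$ on finitely many derivatives of $V$ and $U$.}

(ii) {\it Define $\hat U\in\cE'$ by}
\begin{equation}
\cL^\dagger\hat U=8\pi G\;\Pi\big(P/\sqrt\mu\,\big)~,
\label{Uhat}
\end{equation}
{\it with $\mu=\det\mu_{AB}$ on $S_0$. Then $\hat U=U$ up to terms of second order, and $(V,\hat U)$ are coordinates on a neighbourhood of the origin in $\cE\times\cE'$. Throughout this neighbourhood,}
\begin{equation}
\omega=\frac1{8\pi G}\int dA_0\;\delta\hat U\wedge\cL\,\delta V~.
\label{exact}
\end{equation}
\vskip 1mm

The proof is in Appendix \ref{appC}, where the neighbourhood is specified in H\"older norms. Part (i) says that the cuts of one null surface form a Lagrangian fibre over the space of null surfaces. Part (ii) says that every nonlinear correction to $\omega$ is absorbed in $\hat U$.

To read off the algebra, choose real orthonormal bases $e_m$ of $\cE$ and $e'_m$ of $\cE'$ with $\cL e_m=\sigma_me'_m$, $\cL^\dagger e'_m=\sigma_me_m$ and $\sigma_m>0$. They are obtained by diagonalizing the self-adjoint elliptic operator $\cL^\dagger\cL$. Expanding $V=\sum V_me_m$ and $\hat U=\sum\hat U_me'_m$, we have $\omega=\sum\delta\hat U_m\wedge\delta V_m/\vartheta_m$, with $\vartheta_m=8\pi G/\sigma_m$. Therefore
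\begin{equation}
\{V(x),\hat U(x')\}=8\pi G\;\cG(x,x')~,\qquad
\{V(x),V(x')\}=0=\{\hat U(x),\hat U(x')\}~,
\label{thooft}
\end{equation}
where $\cG(x,x')=\sum_me_m(x)e'_m(x')/\sigma_m$ is the Green function of $\cL$. Now define
\begin{equation}
X^1_m=V_m~,\quad X^2_m=\hat U_m~,\quad
P_{1m}=\hat U_m/\vartheta_m~,\quad P_{2m}=-V_m/\vartheta_m~.
\end{equation}
With $i,j=1,2$ and $\epsilon^{12}=\epsilon_{12}=1$, these obey
\begin{equation}
\{X^i_m,X^j_n\}=\vartheta_m\,\epsilon^{ij}\delta_{mn}~,\qquad
\{X^i_m,P_{jn}\}=\delta^i_j\,\delta_{mn}~,\qquad
\{P_{im},P_{jn}\}=\frac{\epsilon_{ij}}{\vartheta_m}\,\delta_{mn}~.
\label{NC}
\end{equation}
This is the noncommutative Heisenberg algebra that we wanted. It has the structure of the first case in \cite{BM}, where the momenta are also proportional to the positions. Here, however, the $X$'s are the coordinates of the cut, the $\vartheta_m$ are fixed by the geometry, and the relations hold on an open set of phase space.

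Let us make three comments. First, the bracket couples different generators. In $d=4$ it behaves as $-4G\ln|x-x'|$ at short distance, whatever the expansion, shear and twist may be.

Second, the brackets of the undressed $U$ follow as well. Write the variation of $\Pi(P/\sqrt\mu)$ as $\mathcal A\,\delta U+\mathcal B\,\delta V$. Then, as kernels with respect to $dA_0$,
\begin{equation}
\{U,V\}=-\mathcal A^{-1}~,\qquad
\{U,U\}=\mathcal A^{-1}(\mathcal B^\dagger-\mathcal B)(\mathcal A^\dagger)^{-1}~.
\label{undressed}
\end{equation}
At $S_0$ one has $\mathcal A=\cL^\dagger/8\pi G$ and $\mathcal B=0$, which reproduces (\ref{thooft}) for $U$.

Third, the operator $\cL$ does not depend on the freezing of the gravitons. Consider all linearized perturbations $\gamma$ of a solution, with symplectic form $\Omega$. The charge $\Omega(\gamma,\pounds_\xi g)$ generates $\gamma\to\gamma+\pounds_\xi g$, so two such charges have the bracket $-\omega(\xi_1,\xi_2)$. By (\ref{normal}), this is the last relation in (\ref{NC}).

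We now turn to special cases, where more can be said. The last three use Einstein's equation $E_{ab}=0$, and are proved in Appendix \ref{appD}.

\vskip 1mm\noindent
{\bf Case 1: Flat spacetime.} Take $ds^2=2\,du\,dr+\delta_{AB}dx^Adx^B$ with $S$ a torus and $\Lambda=0$. This example displays the nonlinearity in closed form. The generators of $N_V$ have
\[
l=\p_u-\p^AV\,\p_A-\tfrac12|\p V|^2\,\p_r~.
\]
The vectors $n_B=\p_B+\p_BV\,\p_r$ are orthonormal and orthogonal to $l$, and
\[
T_A=\p_AU\,l+M_A{}^Bn_B~,\qquad M_{AB}=\delta_{AB}-U\,\p_A\p_BV~.
\]
So $\sqrt h=\det M$, and $k\cdot T_A=0$ gives $k\cdot n_B=(M^{-1})_B{}^A\p_AU$. Since $\na_\delta l=-\p^B\delta V\,n_B$, we get $\lambda=\p_A\delta V\,(M^{-1})^{AB}\p_BU$. Hence
\begin{equation}
8\pi G\,P=-\p_A\big[\det M\,(M^{-1})^{AB}\,\p_BU\big]~.
\label{flat}
\end{equation}
This is an elliptic equation for $U$ all the way up to the caustic. Here $\cL=-\p^2$, and only the constant modes are frozen. In $d=4$,
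\begin{equation}
\hat U=U+(-\p^2)^{-1}\p_A\big[U\,(\delta^{AB}\p^2V-\p^A\p^BV)\,\p_BU\big]~,
\end{equation}
with no further terms.

\vskip 1mm\noindent
{\bf Case 2: Non-expanding horizon.} Let $\chi_{AB}=0$ on $N$. Then $\cW=\frac12R_S-\Lambda$, and $\cL$ is the stability operator of marginally outer trapped surfaces \cite{AMS,BF}. It is the same on all the cuts $S_{0,U}$, and
\begin{equation}
\hat U=U\quad\text{for all}\quad U\in\cE'\quad\text{when}\quad V=0~.
\label{UU}
\end{equation}
Moreover, let $\delta_f$ be the slide with $\bar f=Y^A=\lambda=0$. At any of these cuts,
\begin{equation}
\omega(\delta_f,\delta)=-\frac1{8\pi G}\int dA\,f\,\cL\bar f
\label{nogauge}
\end{equation}
for an {\it arbitrary} variation $\delta$, with normal component $\bar f$. So the smeared $V$ generates the slide whether or not $Y^A$ and $\lambda$ are frozen. For the Schwarzschild horizon in $d=4$, with radius $r_h$, we find $\sigma=(j^2+j+1)/r_h^2$ on the harmonics of degree $j$. Equation (\ref{thooft}) is then 't Hooft's relation \cite{tH2}.

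\vskip 1mm\noindent
{\bf Case 3: Killing horizon.} Let $l$ equal the Killing generator on $S_0$, with constant surface gravity $\kappa>0$. Suppose that $\bar\theta\leq0$ and $\bar\theta\not\equiv0$; subextremal Kerr has such cuts \cite{BF}. Then no mode is frozen, and $\cG(x,x')>0$ for all $x\neq x'$. Furthermore, if $A$ is the area of the cut, then at $S_0$
\begin{equation}
\Big\{\frac A{4G}\,,\,U(x)\Big\}=\frac{2\pi}\kappa~.
\label{beta}
\end{equation}
The entropy thus shifts every generator by the inverse Hawking temperature, in agreement with \cite{CT}. On a generic null surface the same bracket equals $-2\pi(\cL^\dagger)^{-1}\Pi\bar\theta$, which in general varies over the cut.

\vskip 1mm\noindent
{\bf Case 4: Bifurcation surface.} Let $S_0$ be the bifurcation surface of a Killing horizon, with area $A_0$. For all the cuts in part (i) of the main result,
\begin{equation}
A[V,U]=A_0+8\pi G\int d^{d-2}x\;P\,V~.
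\label{area}
\end{equation}
In the coordinates of part (ii), the entropy of the displaced cut is therefore
\begin{equation}
\frac A{4G}=\frac{A_0}{4G}+\frac1{4G}\int dA_0\,\hat U\,\cL V
=\frac{A_0}{4G}+2\pi\sum_mX^1_m\,P_{1m}~.
\label{entropy}
\end{equation}
A bilinear of this kind is known at quadratic order for static horizons \cite{VZ}. Here it holds without any remainder, and rotation is allowed. It takes the place of the Sugawara zero mode of \cite{BM}: it is quadratic in the Heisenberg generators, and its flow is the boost $(V,\hat U)\to(e^{-t}V,e^t\hat U)$.

As a check, take Case 1 in $d=4$. There $A=\int d^2x\,\det M$. Inserting (\ref{flat}) in (\ref{area}) and integrating by parts, both sides become $A_0+\int d^2x\,[-U\p^2V+U^2\det(\p\p V)]$.

\section{Conclusions and outlook}

We have allowed the diffeomorphisms near a generic null surface to move it, and have followed the consequences for the Noether charge. The resulting two-form (\ref{full}) is closed for every metric. On the normal displacements it is governed by the elliptic operator $\cL$, and it takes the constant form (\ref{exact}) after one nonlinear redefinition. The coordinates of the cut then obey the noncommutative Heisenberg algebra (\ref{NC}). None of the assumptions of \cite{BM} on the time dependence of the metric is needed. The quadratic action of \cite{VV} is extended to $(8\pi G)^{-1}\int dt\int dA_0\,\hat U\cL\,\p_tV$, which is exact in the displacements.

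There is no conflict with the commuting translations of the corner algebra \cite{CL}. That algebra is represented by the charges $Q[\xi]$ on a phase space extended by embedding fields. We have used the unextended Einstein--Hilbert form.

Some limitations should be kept in mind. The nonlinear statement concerns the displacements of a cut in a fixed geometry, and their nonlinear coupling to gravitons is not included. The labels and the normalization of $l$ are tied to the displacement by our two-step construction. At $S_0$ this choice is singled out by being normal and free of boosts, but another choice would in general give other Dirac brackets. The coordinates $(V,\hat U)$ are established in a neighbourhood of $S_0$, and we have not shown that they are global. We have treated only the Einstein--Hilbert Noether charge.

Since the structure constants in (\ref{NC}) are numbers, any operator representation of the algebra obeys $\Delta V_m\,\Delta\hat U_m\geq4\pi G/\sigma_m$. In this sense a cut cannot be localized in both normal directions. We have not derived a Cardy formula. Equation (\ref{entropy}) expresses the change of the entropy through the noncommuting coordinates, while the constant $A_0/4G$ remains to be explained by a counting of states.

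\appendix

\section{Obtaining the two-form (\ref{full})}\label{appA}

Let $\varphi$ be a diffeomorphism and $\xi=\delta\varphi\circ\varphi^{-1}$. Then $\Theta_0=\int_{\varphi(S_0)}\bQ[\xi]$ is a one-form on the space of diffeomorphisms. On the variations generated by two fixed vector fields,
\begin{equation}
\delta\Theta_0(1,2)=\int_S\big(\pounds_{\xi_1}\bQ[\xi_2]-\pounds_{\xi_2}\bQ[\xi_1]\big)-Q\big[[\xi_1,\xi_2]\big]~.
\end{equation}
As $S$ has no boundary, Cartan's formula turns this into the first two terms of (\ref{omega}). The last term of (\ref{omega}) is $\omega_L$, because our orientation is $\bm\epsilon(l,k,T_1,\dots,T_{d-2})=-\sqrt h$. It is closed, since $d\bL=0$ and integration over $S$ commutes with the exterior derivative. So $\omega$ is closed for any metric.

Next let $g$ be a solution. Let $\Sigma$ be a hypersurface on the side $r<0$ which ends on $S_0$, and let $\varphi$ be the identity outside a neighbourhood of $S_0$. We use the identity of Iyer and Wald \cite{IW}: on a solution, the symplectic potential current evaluated on $\pounds_\xi g$ equals $d\bQ[\xi]+\iota_\xi\bL$. Since $\delta(\varphi^*g)=\varphi^*\pounds_\xi g$, the symplectic potential of $\varphi^*g$ on $\Sigma$ is
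\[
\Theta_0+\int_{\varphi(\Sigma)}\iota_\xi\bL~.
\]
For commuting variations, $\pounds_{\xi_1}\iota_{\xi_2}\bL-\pounds_{\xi_2}\iota_{\xi_1}\bL=-d\,\iota_{\xi_2}\iota_{\xi_1}\bL$. By Stokes' theorem, the exterior derivative of the second term is $\omega_L$. Thus $\omega$ is the symplectic form of the metrics $\varphi^*g$.

Now suppose that $\varphi$ carries $S_0$ and its normals to a framed cut. Every nearby framed cut arises in this way, by identifying the normal exponential maps of the two cuts. The absence of torsion gives $\na_\delta l=\na_l\xi$ and $\na_\delta k=\na_k\xi$. Also $l\cdot\na_\delta k=-k\cdot\na_\delta l=\lambda$. So (\ref{Q}) reduces to the first equation in (\ref{geom}).

It remains to differentiate $\Theta_0$. We have $\na_\delta T_A=\na_A\xi$, and (\ref{wein}) gives
\[
-k\cdot\na_A\xi=a_A~,\qquad -l\cdot\na_A\xi=\bar a_A~,\qquad
\delta\ln\sqrt h=h^{AB}T_A\cdot\na_B\xi=s~.
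\]
Varying $l^2=k^2=l\cdot T_A=k\cdot T_A=0$, we obtain
\begin{equation}
\na_\delta l=\lambda\,l+\bar a^AT_A~,\qquad
\na_\delta k=-\lambda\,k+a^AT_A~.
\label{dl}
\end{equation}
For commuting variations, $\delta_1\lambda_2=-\na_1k\cdot\na_2l-k\cdot\na_1\na_2l$. The product $\lambda_1\lambda_2$ cancels on antisymmetrizing, and
\begin{equation}
\delta_1\lambda_2-\delta_2\lambda_1=-\big(a_1^A\bar a_{2A}-a_2^A\bar a_{1A}\big)-k\cdot\Rm(\xi_1,\xi_2)l~.
\label{curl}
\end{equation}
Adding the variation of $dA$ and the term $\omega_L$ proves (\ref{full}). For $Y^A=0$ one has $\Rm(\xi_1,\xi_2)=(f_1\bar f_2-f_2\bar f_1)\Rm(l,k)$, which gives (\ref{normal}) with the first form of $\cW$.

\section{Is $\cL$ the stability operator?}\label{appB}

Put $\cK=k\cdot\Rm(l,k)l$, $R_{lk}=R_{ab}l^ak^b$ and $E_{lk}=E_{ab}l^ak^b=R_{lk}+\frac12R-\Lambda$. Let $R_\parallel$ be the double trace of the spacetime curvature with $h^{AB}$. Taking traces with $g^{ab}=h^{ab}-l^ak^b-k^al^b$, we get
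\begin{equation}
h^{AB}\,T_A\cdot\Rm(T_B,l)k=R_{lk}+\cK~,\qquad
R=R_\parallel-4R_{lk}-2\cK~.
\label{traces}
\end{equation}
The Gauss equation is $R_\parallel=R_S+2\theta\bar\theta-2\chi^{AB}\bar\chi_{AB}$. Eliminating $\cK$ from $\cW=\cK-\frac12R+\Lambda$ gives the second form in (\ref{W}).

Next we vary $\bar\chi_{AB}=T_A\cdot\na_Bk$ with $\xi=fl$ and arbitrary $\lambda$. Using (\ref{wein}) and (\ref{dl}),
\begin{align}
\delta\bar\chi_{AB}&=\na_A\xi\cdot\na_Bk+T_A\cdot\na_B\na_\delta k+f\,T_A\cdot\Rm(l,T_B)k\nonumber\\
&=(\cD_B+\varpi_B)a_A+f\chi_A{}^C\bar\chi_{CB}-\lambda\bar\chi_{AB}-f\,T_A\cdot\Rm(T_B,l)k~.
\end{align}
Also $\delta h^{AB}=-2f\chi^{AB}$ and $\cK+R_{lk}=\cW+E_{lk}$. With (\ref{traces}) the trace becomes
\begin{equation}
\delta\bar\theta=-\cL^\dagger f-\big(\chi^{AB}\bar\chi_{AB}+E_{lk}\big)f-\lambda\bar\theta~.
\label{dtheta}
\end{equation}
Exchanging $l$ and $k$, a displacement $\bar fk$ with $\lambda=0$ gives
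\[
\delta\theta=-\cL\bar f-\big(\chi^{AB}\bar\chi_{AB}+E_{lk}\big)\bar f~.
\]
So $\cL$ is the stability operator when $\chi_{AB}=0$ and $E_{lk}=0$. On a generic cut the two differ by a multiplication operator.

\section{To prove (\ref{darboux}) and (\ref{exact})}\label{appC}

Let $y(\tau,x)$ be the generator of $N_V$ with label $x$ and affine parameter $\tau$, so that $l=\p_\tau y$. Any variation $J$ through null geodesics obeys
\[
\p_\tau(l\cdot J)=l\cdot\na_Jl=0~.
\]
For $J=\p_Ay$ the product vanishes at $\tau=0$. Hence $l$ is normal to every section of $N_V$, and the area density $\sqrt h(\tau,x)$ of a section does not depend on its slope. For the Jacobi field $J$ produced by $\delta V$, the initial value is $l\cdot\p_r\,\delta V=\delta V$. Therefore
\begin{equation}
\bar f=-l\cdot\xi=-\delta V
\label{fbar}
\end{equation}
for every variation $(\delta V,\delta U)$ of every $S_{V,U}$.

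Consider first $\Theta_0$. A variation $\delta U$ has $\na_\delta l=\delta U\,\na_ll=0$, so it does not contribute. A variation $\delta V$ has $\lambda=-k\cdot\na_\tau J$. The generator through $x$ depends only on $V$ and $\p V$ at $x$, so $J$ is linear in $\delta V$ and $\p_A\delta V$. We may thus write
\begin{equation}
-\sqrt h\;k\cdot\na_\tau J=b\,\delta V+b^A\p_A\delta V~.
\label{b}
\end{equation}
The coefficients $b$ and $b^A$ are smooth functions of $(x,V,\p V,\p^2V,U,\p U)$. They vanish for $U\equiv0$, because $k=-\p_r$ is then parallel along the displacement and $\lambda=l\cdot\na_\delta k=0$.

Consider next $\omega_L$. It is closed, and it vanishes on the set $U\equiv0$, where $f=0$. The homotopy formula for the contraction $U\to tU$ then gives the potential $\int_0^1dt\,\omega_L(\p_t,\delta)$, evaluated on $S_{V,tU}$. The variation $\p_t$ has $f=U$ and $\bar f=0$. By (\ref{fbar}), the potential equals
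\[
-\int d^{d-2}x\;\delta V\int_0^Ud\tau\,L\sqrt h~.
\]
Adding the two parts, we find that $\omega$ is the exterior derivative of $\int d^{d-2}x\,P\,\delta V$, with
\begin{equation}
P=\frac{b-\p_Ab^A}{8\pi G}-\int_0^{U}d\tau\,L\sqrt h~.
\label{P}
\end{equation}
This proves part (i).

For part (ii), note that $P$ is a smooth function of $x$, of $V$ and its first three derivatives, and of $U$ and its first two derivatives. It is affine in $\p^2U$, and $P[V,0]=0$. Its linearization at the origin is fixed by comparing (\ref{darboux}) with (\ref{normal}):
\[
\int d^{d-2}x\,(\delta_UP)\,\delta V=\omega(\delta_U,\delta_V)=\frac1{8\pi G}\int dA_0\,\delta U\,\cL\,\delta V~.
\]
As $\delta V$ is arbitrary,
\begin{equation}
\delta P=\frac{\sqrt\mu}{8\pi G}\,\cL^\dagger\delta U\qquad\text{at}\quad V=U=0~.
\label{lin}
\end{equation}

Fix $0<\nu<1$. We use two standard facts of elliptic theory \cite{GT}. A scalar second order elliptic operator with smooth coefficients on a closed manifold is Fredholm of index zero from $C^{2,\nu}$ to $C^{0,\nu}$, and its range is the orthogonal complement of the kernel of its adjoint. A $C^{2,\nu}$ solution of a smooth quasilinear elliptic equation is smooth.

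By the first fact, $\cL^\dagger$ is an isomorphism from $\cE'\cap C^{2,\nu}$ to $\cE\cap C^{0,\nu}$. The map $(V,U)\mapsto P$ is smooth from a neighbourhood of the origin in $C^{3,\nu}\times C^{2,\nu}$ to $C^{0,\nu}$, since it is the composition of a smooth function with the derivatives listed above. So (\ref{Uhat}) defines a smooth map $(V,U)\mapsto(V,\hat U)$ near the origin of the Banach space
\[
(\cE\cap C^{3,\nu})\times(\cE'\cap C^{2,\nu})~.
\]
By (\ref{lin}), its derivative at the origin is the identity. The inverse function theorem makes it a diffeomorphism between two neighbourhoods of the origin.

Smooth $(V,U)$ clearly give a smooth $\hat U$. Conversely, let $V$ and $\hat U$ be smooth. Then $P/\sqrt\mu$ differs from $\cL^\dagger\hat U/8\pi G$ by an element of $\ker\cL$, and so it is smooth. Equation (\ref{P}) is a quasilinear equation for $U$, which by (\ref{lin}) and continuity is elliptic in a small enough neighbourhood. By the second fact, $U$ is smooth.

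Finally, for $\delta V\in\cE$,
\begin{equation}
\int d^{d-2}x\,P\,\delta V=\int dA_0\,\Pi\big(P/\sqrt\mu\,\big)\,\delta V
=\frac1{8\pi G}\int dA_0\,\hat U\,\cL\,\delta V~.
\label{pot}
\end{equation}
Its exterior derivative is (\ref{exact}). The middle expression also shows that $V$ and $\Pi(P/\sqrt\mu)$ are canonically conjugate, and (\ref{undressed}) follows by the chain rule.

\section{To prove (\ref{UU})--(\ref{entropy})}\label{appD}

{\it Non-expanding horizon.} If $\chi_{AB}=0$, then $\na_Al=\varpi_Al$, and $\Rm(T_A,T_B)l$ is proportional to $l$. The trace defining the Ricci tensor then has a single term, and Einstein's equation gives
\begin{equation}
k\cdot\Rm(l,T_A)l=-R_{ab}l^aT_A^b=0~.
\label{codazzi}
\end{equation}
The slide $\delta_f$ has $s=0$, $\lambda=0$ and $\bar a_A=0$. For the other variation, $\bar a_A=(\cD_A-\varpi_A)\bar f$ does not contain $Y^A$. Inserting these facts and (\ref{codazzi}) in (\ref{full}) proves (\ref{nogauge}).

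Under the slide, $\delta h_{AB}=2f\chi_{AB}=0$. To vary $\varpi_A$, use (\ref{curl}) with the second variation replaced by $\p_A$. For this derivative the roles of $\lambda$, $a_B$ and $\bar a_B$ are played by $\varpi_A$, $\bar\chi_{AB}$ and $\chi_{AB}$. Hence
\[
\delta\varpi_A=-a^B\chi_{AB}-f\,k\cdot\Rm(l,T_A)l=0~.
\]
So $h_{AB}$, $\varpi_A$ and $\cW=\frac12R_S-\Lambda$ are the same on all $S_{0,U}$. By (\ref{nogauge}) and (\ref{fbar}), equation (\ref{lin}) now holds for variations of $U$ at every $(0,U)$. Integrating from $U=0$ gives $8\pi G\,P[0,U]=\sqrt\mu\,\cL^\dagger U$, which is (\ref{UU}).

{\it Killing horizon.} The Killing flow is a variation with $f=1$ and $\lambda=\kappa$. Being an isometry, it leaves $\bar\theta$ unchanged. Since $\chi_{AB}=0$, equation (\ref{dtheta}) gives
\begin{equation}
\cL^\dagger1=-\kappa\bar\theta~,
\label{one}
\end{equation}
a relation familiar from the stability theory of horizons \cite{BF,Mars}. Thus $\cL^\dagger=-\cD^2-2\varpi^A\cD_A+c$, with $c=-\kappa\bar\theta\geq0$ and $c\not\equiv0$. By the strong maximum principle \cite{GT}, $\cL^\dagger w\geq0$ implies that $w>0$ or $w\equiv0$. So $\cL^\dagger$ is injective, hence invertible, and its Green function is non-negative. The same principle, applied away from the pole, makes it strictly positive.

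At any cut $S_0$, the area varies by $\delta A=\int dA_0\,(\theta\,\delta U-\bar\theta\,\delta V)$. The brackets (\ref{undressed}) at $S_0$ then give $\{A/4G,U\}=-2\pi(\cL^\dagger)^{-1}\Pi\bar\theta$. On a Killing horizon, (\ref{one}) turns this into (\ref{beta}).

{\it Bifurcation surface.} Let $\zeta$ be the Killing field, normalized so that its flow fixes $S_0$ pointwise and sends $(l,k)$ to $(e^tl,e^{-t}k)$. Isometries map geodesics to geodesics. The flow therefore carries $S_{V,U}$ to $S_{e^{-t}V,e^tU}$ with the same labels, and with $l$ multiplied by $e^t$. So $\zeta$ acts as the variation $(\delta V,\delta U)=(-V,U)$ together with a boost $\lambda=1$. By (\ref{geom}) and (\ref{b}),
\begin{equation}
Q[\zeta]\big|_{S_{V,U}}=\frac1{8\pi G}\Big[A-\int d^{d-2}x\,(b-\p_Ab^A)\,V\Big]~,\qquad
Q[\zeta]\big|_{S_0}=\frac{A_0}{8\pi G}~.
\label{Qz}
\end{equation}

The difference of these charges can also be found from Stokes' theorem. Since $\pounds_\zeta g=0$, the identity quoted in Appendix \ref{appA} gives $d\bQ[\zeta]=-\iota_\zeta\bL$. When the cut moves with velocity $\eta$, the charge therefore changes at the rate
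\[
\int dA\,L\,\big(f_\zeta\bar f_\eta-f_\eta\bar f_\zeta\big)~.
\]
In the first step of our construction both $\zeta$ and $\eta$ are proportional to $k$, and the rate is zero. In the second step $\eta=Ul$, while $\bar f_\zeta=V$ by (\ref{fbar}). Hence
\begin{equation}
Q[\zeta]\big|_{S_{V,U}}-Q[\zeta]\big|_{S_0}=-\int d^{d-2}x\;V\int_0^Ud\tau\,L\sqrt h~.
\end{equation}
Combining this with (\ref{Qz}) and (\ref{P}) proves (\ref{area}). Equation (\ref{entropy}) follows from (\ref{pot}) with $\delta V$ replaced by $V$.

\end{document}
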